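\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\wt}{\widetilde}
\newcommand{\bV}{\overline V}

\begin{document}

\title{Universality and Invariance Principles for Functionals of Long-Memory Random Fields with Dependent Innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove central and non-central limit theorems for sums of nonlinear functions of linear random fields whose innovations are dependent, with finite physical dependence measure. In the long-memory regime, the sums have asymptotically the same law as Hermite sums of a Gaussian field. This holds for every rank and for arbitrary weights, and it needs neither regular variation nor a product structure of the coefficients. For product coefficients we deduce an invariance principle whose limit is a Hermite sheet or a fractional Brownian sheet. For fractional filters and rapidly decaying dependence, the function need not be smooth and the innovations need not have a density. The main tool is a moment inequality obtained by iterating an argument of El Machkouri et al.~\cite{EVW}.
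\end{abstract}

\section{Introduction}

Let $\{X_i\}_{i\in\Z^d}$ be a centered stationary random field, let $a\in\ell^2(\Z^d)$ be non-zero, and set
\[
\xi_j=\sum_{i\in\Z^d}a_{j-i}X_i,\qquad j\in\Z^d .
\]
For a function $K:\R\to\R$ and finitely supported real weights $w$, we study
\[
S(w,K)=\sum_{j}w_j\big(K(\xi_j)-\E K(\xi_j)\big).
\]
The main example is $S_n(t)=S(\one_{\Lambda_{nt}},K)$, where $\Lambda_{nt}=\prod_{q=1}^d\{1,\dots,\lfloor n_qt_q\rfloor\}$, $t\in[0,1]^d$, and every $n_q$ tends to infinity. We write $\Lambda_n$ when $t=(1,\dots,1)$. Three questions arise.
\begin{itemize}
\item[(i)] When do the sums obey a \emph{central limit theorem} with normalization $|\Lambda_n|^{1/2}$?
\item[(ii)] When they grow faster, are their limit laws \emph{universal}, that is, the same as for Gaussian innovations?
\item[(iii)] Which random fields occur as limits in the \emph{invariance principle}?
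\end{itemize}

For Gaussian fields, the answers go back to Dobrushin and Major \cite{DM}, Taqqu \cite{Taqqu} and Breuer and Major \cite{BM}; see \cite{PR,LMNP} for anisotropic fields. Beyond the Gaussian case the theory has two branches. The first treats \emph{nonlinear $K$ and independent innovations}. It includes Surgailis \cite{Surgailis}, Avram and Taqqu \cite{AT}, Ho and Hsing \cite{HH96,HH97}, and more recently \cite{DLS,PS,XXY}. The second treats \emph{dependent innovations and $K(x)=x$}. It includes \cite{PU,WS,DMP} for $d=1$, and Lavancier \cite{Lavancier}, Wang \cite{Wang} and Klicnarov\'a et al.~\cite{KVW} for fields. Wang points out this division when comparing his theorem with that of Surgailis. The closest results joining the two branches that we know of concern sample covariances \cite{WM}, and the first-order term of the empirical process of a perturbed linear process \cite{DLSV}.

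Two limit fields will appear. The \emph{fractional Brownian sheet} $\B^H$ is the centered Gaussian field with covariance
\[
\prod_{q=1}^d\tfrac12\big(s_q^{2H_q}+t_q^{2H_q}-|s_q-t_q|^{2H_q}\big).
\]
For $\beta_q\in(1/2,1/2+1/(2k))$, the \emph{Hermite sheet} of order $k$ is the multiple Wiener--It\^o integral
\begin{equation}\label{eq:hermite}
\mathbb H^{k,\beta}(t)=\int'_{\R^{dk}}\Big(\int_{[0,t]}\prod_{v=1}^k\prod_{q=1}^d(s_q-x_{v,q})_+^{-\beta_q}\,ds\Big)\,\mathbb W(dx_1)\cdots\mathbb W(dx_k).
\end{equation}

This paper joins the two branches under the type of weak dependence used in \cite{Wang}, a finite physical dependence measure. The main result, Theorem~\ref{thm:univ}, answers (ii) affirmatively. It transfers non-central limit theorems for Gaussian fields to linear fields with dependent innovations, whatever the shape of the filter or of the summation region. Theorems~\ref{thm:clt} and~\ref{thm:ip} answer (i) and (iii). These results require a few derivatives of $K$. For fractional filters, and under stronger assumptions on the innovations, Theorem~\ref{thm:rough} removes this requirement and gives an expansion of the empirical process to every order.

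The usual expansions condition on part of the innovations, and so rely on their independence. We resample one of the independent variables underlying $X$ instead. To first order, this turns a weighted sum of $K(\xi_j)$ into weighted sums of $K'(\xi_j)$, and the step can be repeated. The resulting inequality plays the role that Arcones' inequality \cite{Arcones} plays for Gaussian fields. Iteration of Poincar\'e-type inequalities is familiar from other settings \cite{AW,NN}. We also use Lindeberg replacement for polynomials with small influences \cite{Rotar,MOO} and a martingale approximation in the manner of Heyde \cite{Heyde}.

Section~\ref{sec:prelim} collects background. The moment inequality is proved in Section~\ref{sec:moment}. Sections~\ref{sec:clt}, \ref{sec:univ} and~\ref{sec:ip} treat the three questions in turn, and Section~\ref{sec:rough} deals with non-smooth functions. Section~\ref{sec:disc} contains comparisons and states what remains open.

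\section{Preliminaries on physical dependence and Appell polynomials}\label{sec:prelim}

From now on $X_i=g(\epsilon_{i-l}:l\in\Z^d)$ with i.i.d.\ variables $\epsilon_l$. If $F$ is a function of $\epsilon$, let $F^l$ be its value when $\epsilon_l$ is replaced by an independent copy, and put $D_lF=F-F^l$. The physical dependence measure \cite{Wu,EVW} is
\[
\Delta_p=\sum_i\delta_p(i),\qquad \delta_p(i)=\|D_0X_i\|_p .
\]
The assumption $\Delta_p<\infty$ is understood to include $X_0\in L^p$. If $\Delta_2<\infty$, then $\gamma(h)=\E X_0X_h$ is summable \cite{EVW}, and we set $\sigma^2=\sum_h\gamma(h)$. We write $|i|$ for the maximum norm. Constants $C,c$ never depend on the weights or on $n$.

\begin{Lem}\label{lem:es}
Let the $\epsilon_l$ be independent, let $p\ge2$, and let $F\in L^p$ be a function of $\epsilon$. Then
$\|F-\E F\|_p^2\le C_p\sum_l\|D_lF\|_p^2$.
\end{Lem}

This is the argument behind the moment inequality of \cite{EVW}. Enumerate the sites. The increments of the Doob martingale of $F$ are conditional expectations of the $D_lF$, and the inequalities of Burkholder and Minkowski give the bound.

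We shall also meet non-stationary fields. A centered field $X$ of $L^P$ functions of independent variables $\epsilon_l$ is \emph{dominated in $L^P$ by $\delta\in\ell^1$} if $\|D_lX_i\|_P\le\delta(i-l)$ for all $i,l$. Young's inequality gives
\begin{equation}\label{eq:young}
\sum_l\Big(\sum_i\delta(i-l)y_i\Big)^2\le\|\delta\|_1^2\sum_iy_i^2 .
\end{equation}
For a dominated field and $P\ge2$, Lemma~\ref{lem:es} therefore yields
\begin{equation}\label{eq:linear}
\Big\|\sum_ib_iX_i\Big\|_P\le C_P\|\delta\|_1\|b\|_2 .
\end{equation}
In particular $\sup_j\|\xi_j\|_P<\infty$. Moreover
\begin{equation}\label{eq:alpha}
D_l\xi_j=\sum_ia_{j-i}D_lX_i,\qquad \|D_l\xi_j\|_P\le\alpha(j-l),\qquad \alpha=|a|*\delta\in\ell^2 .
\end{equation}

The \emph{Appell polynomials} of a variable $Y$ with enough moments are defined by $A_0=1$, $A_k'=kA_{k-1}$ and $\E A_k(Y)=0$ for $k\ge1$. We write $\wick{Y^k}=A_k(Y)$. For Gaussian $Y$ these are the usual Wick powers. The coefficients of $A_k$ are bounded in terms of $\|Y\|_k$, and $\|\wick{Y^k}\|_2\le C\|Y\|_{2k}^k$. For independent $Y$ and $Z$,
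\begin{equation}\label{eq:binom}
\wick{(Y+Z)^k}=\sum_{v=0}^k\binom kv\,\wick{Y^v}\ \wick{Z^{k-v}} .
\end{equation}
In the stationary case, $A_k$ denotes the Appell polynomials of $\xi_0$.

For an integer $m\ge1$ and a real $\nu\ge m$, let $\cK_{m,\nu}$ be the class of $K\in C^{m-1}(\R)$ such that $K^{(m-1)}$ is locally Lipschitz and
\[
\|K\|=\max_{1\le k\le m}\operatorname*{ess\,sup}_x|K^{(k)}(x)|(1+|x|)^{k-\nu}<\infty .
\]
For $k<m$ put $c_k=c_k(K)=\E K^{(k)}(\xi_0)$. The \emph{rank} of $K$ is the least $k\ge1$ with $c_k\ne0$. The function
\begin{equation}\label{eq:Pi}
\Pi K=K-\sum_{k=0}^{m-1}\frac{c_k}{k!}A_k
\end{equation}
satisfies $c_k(\Pi K)=0$ for all $k<m$.

For tightness we use Bickel and Wichura \cite[Theorem 3 and the remark after it]{BW}. The fields $S_n/b_n$ are tight in $D[0,1]^d$ if, for some $p\ge2$ and $\kappa>1/p$,
\begin{equation}\label{eq:bw}
\|S(\one_B,K)\|_p\le Cb_n(|B|/|\Lambda_n|)^\kappa\quad\text{for all rectangles }B\subset\Lambda_n .
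\end{equation}

\begin{Example}
The condition $\Delta_p<\infty$ holds for Lipschitz functions of absolutely summable linear fields with noise in $L^p$ \cite{EVW}, and for GARCH sequences under the usual moment conditions \cite{WM}. Thus Sections~\ref{sec:moment}--\ref{sec:ip} cover FARIMA--GARCH models.
\end{Example}

\section{A moment inequality}\label{sec:moment}

Put $r(h)=\sum_ia_ia_{i+h}$ and $\rho(h)=\sum_i|a_ia_{i+h}|$. For $k\ge0$ define
\[
V_k(w)=\sum_{j,j'}w_jw_{j'}r(j-j')^k,\qquad \bV_k(w)=\sum_{j,j'}|w_jw_{j'}|\rho(j-j')^k .
\]
Then $V_k(w)=\|\psi_k(w)\|_2^2$, where
\[
\psi_k(w)(i_1,\dots,i_k)=\sum_jw_ja_{j-i_1}\cdots a_{j-i_k}.
\]
Up to the factor $k!$, this is the variance of the $k$-th Hermite sum for standard Gaussian white noise innovations. Since $\rho\le\rho(0)$,
\begin{equation}\label{eq:mono}
V_{k'}(w)\le\bV_{k'}(w)\le C\,\bV_k(w)\quad(k'\ge k),\qquad \|w\|_2^2\le C\,\bV_k(w).
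\end{equation}
If $a\in\ell^{2k/(k+1)}$, then $\rho\in\ell^k$ by Young's inequality, and so $\bV_k(w)\le C\|w\|_2^2$.

\begin{Thm}\label{thm:moment}
Let $K\in\cK_{m,\nu}$, $p\ge2$ and $\Delta_{\nu p}<\infty$. There is a constant $C$, independent of $K$ and $w$, such that
\begin{equation}\label{eq:moment}
\|S(w,K)\|_p^2\le C\sum_{k=1}^{m-1}c_k^2V_k(w)+C\|K\|^2\,\bV_m(w).
\end{equation}
In particular, if $1\le k\le m$ and $c_1=\dots=c_{k-1}=0$, then
\begin{equation}\label{eq:rank}
\|S(w,K)\|_p^2\le C\|K\|^2\,\bV_k(w).
\end{equation}
\end{Thm}

The moment order $\nu p$ is the one needed for $|\xi_0|^\nu\in L^p$. The proof is an induction over the weights
\[
w^i_j=w_ja_{j-i},\qquad i\in\Z^d,
\]
which satisfy
\begin{equation}\label{eq:shift}
\sum_iV_k(w^i)=V_{k+1}(w),\quad \sum_i\bV_k(w^i)=\bV_{k+1}(w),\quad \sum_i\|w^i\|_2^2=\|a\|_2^2\|w\|_2^2 .
\end{equation}
The induction step does not need stationarity.

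\begin{Lem}\label{lem:step}
Let $m\ge2$ and $p\ge2$, and let $X$ be dominated in $L^{\nu p}$ by $\delta$. Let $K_j\in\cK_{m,\nu}$ with $\|K_j\|\le1$, and put
\[
F=\sum_jw_jK_j(\xi_j),\qquad U_i=\sum_jw^i_jK_j'(\xi_j).
\]
Then
\begin{equation}\label{eq:step1}
D_lF=\sum_iU_i\,D_lX_i+e_l,\qquad \|e_l\|_p\le C\sum_j|w_j|\,\alpha(j-l)^2 .
\end{equation}
Consequently $\sum_l\|e_l\|_p^2\le C\|w\|_2^2$ and, with $p'=\nu p/(\nu-1)$,
\begin{equation}\label{eq:step2}
\|F-\E F\|_p^2\le C\sum_i\|U_i\|_{p'}^2+C\|w\|_2^2 .
\end{equation}
\end{Lem}

\begin{proof}
By Taylor's formula,
\[
|D_lK_j(\xi_j)-K_j'(\xi_j)D_l\xi_j|\le(1+|\xi_j|+|\xi_j^l|)^{\nu-2}|D_l\xi_j|^2 .
\]
By H\"older's inequality and \eqref{eq:alpha}, the right side has $L^p$ norm at most $C\alpha(j-l)^2$. Multiplying by $w_j$, summing, and inserting the expression for $D_l\xi_j$ gives \eqref{eq:step1}. The bound on $\sum_l\|e_l\|_p^2$ is \eqref{eq:young} with $\alpha^2\in\ell^1$ in place of $\delta$. Finally $\|U_iD_lX_i\|_p\le\delta(i-l)\|U_i\|_{p'}$, so \eqref{eq:step2} follows from Lemma~\ref{lem:es} and \eqref{eq:young}.
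\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
We may assume $\|K\|\le 1$. Let $\delta=\delta_{\nu p}$. For $m=1$ we have $\|D_lK(\xi_j)\|_p\le C\alpha(j-l)$, and hence
\[
\|D_lS(w,K)\|_p\le C\sum_i\delta(i-l)\|w^i\|_1 .
\]
Since $\sum_i\|w^i\|_1^2=\bV_1(w)$, Lemma~\ref{lem:es} and \eqref{eq:young} give the claim.

For $m\ge2$, apply Lemma~\ref{lem:step} with $K_j=K$. Here
\[
U_i=c_1\sum_jw^i_j+S(w^i,K').
\]
We have $K'\in\cK_{m-1,\nu-1}$, $\|K'\|\le1$, $c_k(K')=c_{k+1}$ and $(\nu-1)p'=\nu p$. So the induction hypothesis applies in $L^{p'}$ and gives
\[
\|U_i\|_{p'}^2\le C\sum_{k=0}^{m-2}c_{k+1}^2V_k(w^i)+C\,\bV_{m-1}(w^i).
\]
Sum over $i$ using \eqref{eq:shift}, and apply \eqref{eq:step2} and \eqref{eq:mono}. This proves \eqref{eq:moment}. Then \eqref{eq:rank} follows from \eqref{eq:mono} and $|c_v|\le C\|K\|$.
\end{proof}

\section{A central limit theorem}\label{sec:clt}

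Order $\Z^d$ lexicographically and set
\[
\cP_lF=\E(F\mid\epsilon_i,\,i\le l)-\E(F\mid\epsilon_i,\,i<l).
\]
These projections are mutually orthogonal, and $\sum_l\cP_lF=F-\E F$ in $L^2$. Also $\cP_lF=\E(D_lF\mid\epsilon_i,\,i\le l)$. Let $Y_j$ be the shifts of a centered function $Y_0\in L^2$ of $\epsilon$.

\begin{Def}
The field $Y$ has \emph{short memory} if there is a continuous map $Z$ from the torus $\mathbb T^d$ to complex $L^2$ whose Fourier series is $\sum_je^{\ii j\cdot\theta}\cP_0Y_j$. We then put $[Y]=\sup_\theta\|Z(\theta)\|_2$.
\end{Def}

For two such fields $Y$ and $Y'$, the function $\E\,Z(\theta)\overline{Z'(\theta)}$ has Fourier coefficients $\E Y_jY_0'$. In particular $\|Z(\theta)\|_2^2$ is the spectral density of $Y$ with respect to normalized Haar measure, and
\begin{equation}\label{eq:spec}
\Big\|\sum_jw_jY_j\Big\|_2^2=\int|\widehat w(\theta)|^2\|Z(\theta)\|_2^2\,d\theta\le[Y]^2\|w\|_2^2 .
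\end{equation}
If a sequence of such fields is Cauchy for $[\,\cdot\,]$, its $L^2$ limit has short memory, and the sequence converges to it for $[\,\cdot\,]$. Let $\B$ denote the standard Brownian sheet.

\begin{Thm}\label{thm:clt}
Let $K\in\cK_{m,\nu}$ with $m\ge2$, and let $\Delta_{2\nu}<\infty$. Suppose that, for some $1\le k\le m$,
\[
c_1=\dots=c_{k-1}=0\qquad\text{and}\qquad a\in\ell^{2k/(k+1)} .
\]
Then $Y_j=K(\xi_j)-\E K(\xi_0)$ has short memory. The finite-dimensional distributions of $|\Lambda_n|^{-1/2}S_n$ converge to those of $\sigma_K\B$, where $\sigma_K=\|Z(0)\|_2$. If $\Delta_P<\infty$ for some $P>2\nu$, the convergence holds in $D[0,1]^d$.
\end{Thm}

\begin{Lem}\label{lem:sm}
If $Y$ has short memory, the finite-dimensional distributions of $|\Lambda_n|^{-1/2}\sum_{j\in\Lambda_{nt}}Y_j$ converge to those of $\|Z(0)\|_2\,\B$.
\end{Lem}

\begin{proof}
The variable $M_0=Z(0)$ is real and lies in the range of $\cP_0$. Let $M_j$ be its shifts. The map associated with $Y-M$ is $Z-Z(0)$. For $w=\one_{\Lambda_{nt}}$ with all $t_q>0$, the functions $|\widehat w|^2/|\Lambda_{nt}|$ are Fej\'er kernels. So \eqref{eq:spec} shows that $Y$ may be replaced by $M$.

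The variable $M_0^R=\E(M_0\mid\epsilon_l,\,|l|\le R)$ is again in the range of $\cP_0$. By orthogonality, replacing $M$ by $M^R$ changes each normalized sum by at most $\|M_0-M_0^R\|_2$ in $L^2$. The field $M^R$ is stationary, uncorrelated and finitely dependent, so the classical central limit theorem applies to it. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Put $s=2k/(k+1)$, $\delta=\delta_{2\nu}$ and
\[
\omega(R)=\sum_i\delta(i)\Big(\sum_{|j|>R}|a_{j-i}|^s\Big)^{1/s}.
\]
This tends to $0$ as $R\to\infty$. Let $w$ be supported in $\{|j|>R\}$ with $|w_j|\le1$, and apply \eqref{eq:step1} with $p=2$ and $l=0$. We have
\[
\|U_i\|_{p'}^2\le C\|K\|^2\,\bV_{k-1}(w^i)\le C\|K\|^2\|\rho\|_k^{k-1}\|w^i\|_s^2 .
\]
The first bound is \eqref{eq:rank} for $K'$ if $k\ge2$, and the triangle inequality if $k=1$. The second is Young's inequality. By Minkowski's inequality we also have $\sum_{|j|>R}\alpha(j)^2\le\omega(R)^2\le C\omega(R)$. Therefore
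\begin{equation}\label{eq:tail}
\Big\|\sum_jw_j\cP_0Y_j\Big\|_2\le\|D_0S(w,K)\|_2\le C\|K\|\,\omega(R).
\end{equation}
Taking sines and cosines as weights shows that $\sum_je^{\ii j\cdot\theta}\cP_0Y_j$ converges uniformly in $\theta$. So $Y$ has short memory, and taking $R=-1$ gives $[Y]\le C\|K\|$. Now apply Lemma~\ref{lem:sm}. For tightness, \eqref{eq:rank} gives \eqref{eq:bw} with $p=P/\nu>2$ and $\kappa=1/2$.
\end{proof}

\section{A universality theorem}\label{sec:univ}

For a centered field $X$ with $\xi=a*X$, put
\[
W_k(w,X)=\sum_jw_j\,\wick{\xi_j^k},\qquad \Phi(w,X)=\sum_{k=1}^{m-1}\frac{c_k}{k!}W_k(w,X).
\]
The constants $c_k$ are always those of $K$ and of the original field $X$. Let $G$ be the centered Gaussian field with covariance $\gamma$. Then $\Phi(w,G)$ is a sum of Hermite polynomials of the Gaussian field $a*G$, which has the same covariance as $\xi$.

\begin{Thm}\label{thm:univ}
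Let $K\in\cK_{m,\nu}$ with $m\ge2$, and let $\Delta_{2\nu}<\infty$. Let the weights $w_n$ and the numbers $\tau_n>0$ satisfy
\begin{equation}\label{eq:tau}
\sum_{k=1}^{m-1}c_k^2V_k(w_n)=O(\tau_n^2),\qquad \bV_m(w_n)=o(\tau_n^2).
\end{equation}
Then the L\'evy distance between the laws of $S(w_n,K)/\tau_n$ and $\Phi(w_n,G)/\tau_n$ tends to zero.
\end{Thm}

\begin{Rem}
Take $\tau_n^2=\sum_{k<m}c_k^2V_k(w_n)$. Then \eqref{eq:tau} reduces to the long-memory condition $\tau_n/\|w_n\|_2\to\infty$ in each of two cases.

The first is $a\in\ell^{2m/(m+1)}$. Every $a\in\ell^s$ with $s<2$ satisfies this for large $m$.

The second is that $a\in\ell^2$ and the weights are non-negative. Indeed $\rho(h)\to0$, so $\bV_m(w)\le\varepsilon V_k(w)+C_\varepsilon\|w\|_2^2$ for $k<m$ and every $\varepsilon>0$.
\end{Rem}

The proof has three steps. Put $P=2\nu\ge2m$. By \eqref{eq:mono} and \eqref{eq:tau}, $\|w_n\|_2=o(\tau_n)$.\medskip

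\noindent\emph{(i) Reduction to polynomials.} Inequality \eqref{eq:rank}, applied to $\Pi K$, gives
\begin{equation}\label{eq:reduction}
\|S(w,K)-\Phi(w,X)\|_2^2\le C\,\bV_m(w).
\end{equation}

\begin{Lem}\label{lem:wick}
Let $k\ge0$ and $p\ge2$ with $kp\le P$. If $X$ is dominated in $L^P$ by $\delta$, then
\[
\|W_k(w,X)\|_p^2\le C\big(V_k(w)+\|w\|_2^2\big),
\]
where $C$ depends on $X$ only through $\|\delta\|_1$.
\end{Lem}

\begin{proof}
We have $W_0^2=V_0$, and the case $k=1$ is \eqref{eq:linear}. For $k\ge2$, apply Lemma~\ref{lem:step} with $m=\nu=k$, taking for $K_j$ the $k$-th Appell polynomial of $\xi_j$. These have uniformly bounded norms, and $U_i=kW_{k-1}(w^i,X)$. Conclude by induction and \eqref{eq:shift}.
\end{proof}

\noindent\emph{(ii) Approximation by independent blocks.} Fix $M\in\mathbb N$. Partition $\Z^d$ into cubes of side $M$, and shift the partition by a uniform vector $u\in\{0,\dots,M-1\}^d$ independent of $\epsilon$. Let $B(i)$ be the cube containing $i$, and set
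\[
\wt X_i=\E\big(X_i\mid u,\ \epsilon_l,\ l\in B(i)\big).
\]
Given $u$, the field $\wt X$ is centered, is dominated in $L^P$ by $\delta_P$, and has independent blocks. Its Wick powers are taken conditionally on $u$. Norms include the average over $u$.

The number $\|D_l(X_i-\wt X_i)\|_P$ depends only on $i-l$. Call it $\vartheta(i-l)$. We have $\vartheta\le2\delta_P$. Also $\vartheta(h)\le2\|X_0-\wt X_0\|_P\to0$ as $M\to\infty$, because $B(0)$ contains any fixed cube with probability tending to one. Hence
\[
\eta_M=\|\vartheta\|_1\to0 .
\]
Given $u$, let $(G,\wt G)$ be centered and jointly Gaussian with the conditional covariance of $(X,\wt X)$. The law of $G$ does not depend on $u$.

\begin{Lem}\label{lem:blocks}
Let $1\le k<m$ and $2\le p\le P/k$. With $C$ independent of $M$,
\begin{align*}
\|W_k(w,X)-W_k(w,\wt X)\|_p^2&\le C\eta_M^2V_k(w)+C\|w\|_2^2,\\
\|W_k(w,G)-W_k(w,\wt G)\|_2^2&\le C\eta_M^2V_k(w).
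\end{align*}
\end{Lem}

\begin{proof}
Apply Lemma~\ref{lem:es} given $u$, and then Minkowski's inequality in $u$. This shows that Lemma~\ref{lem:es} remains valid for functions of $(\epsilon,u)$ that are centered given $u$. In particular
\begin{equation}\label{eq:diff}
\Big\|\sum_ib_i(X_i-\wt X_i)\Big\|_P\le C\eta_M\|b\|_2 ,
\end{equation}
which gives the first bound for $k=1$.

For $k\ge2$, \eqref{eq:step1} shows that $D_l$ of the difference equals
\begin{multline*}
k\sum_iW_{k-1}(w^i,X)\,D_l(X_i-\wt X_i)\\
+k\sum_i\big(W_{k-1}(w^i,X)-W_{k-1}(w^i,\wt X)\big)D_l\wt X_i+e_l-\wt e_l .
\end{multline*}
Use H\"older's inequality with exponents $kp/(k-1)$ and $kp$, and then \eqref{eq:young}. Bound the first sum by Lemma~\ref{lem:wick} and the second by induction. The sum over $l$ of the squared $L^p$ norms is then at most
\[
C\sum_i\big(\eta_M^2V_{k-1}(w^i)+\|w^i\|_2^2\big)+C\|w\|_2^2 ,
\]
and \eqref{eq:shift} finishes the proof of the first bound.

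For the second bound, fix $u$. The maps $Tb=\sum_ib_iG_i$ and $\wt Tb=\sum_ib_i\wt G_i$ from $\ell^2$ to the Gaussian space are bounded, uniformly in $u$ and $M$, by \eqref{eq:linear}. Put $\psi=\psi_k(w)$. The variable $W_k(w,G)$ is the multiple Wiener--It\^o integral of $T^{\otimes k}\psi$, and likewise for $\wt G$. By telescoping and the symmetry of $\psi$, the conditional second moment of the difference is
\[
k!\,\|(T^{\otimes k}-\wt T^{\otimes k})\psi\|^2\le C\sum_{i_2,\dots,i_k}\|(T-\wt T)\psi(\cdot,i_2,\dots,i_k)\|^2 .
\]
Average over $u$ and apply \eqref{eq:diff}.
\end{proof}

\noindent\emph{(iii) Replacement of the blocks by Gaussian vectors.}

\begin{Lem}\label{lem:lind}
For fixed $M$ and $u$,
\[
\E e^{\ii\Phi(w_n,\wt X)/\tau_n}-\E e^{\ii\Phi(w_n,\wt G)/\tau_n}\to0 .
\]
\end{Lem}

\begin{proof}
Drop the index $n$, and let constants depend on $M$. Take $\wt G$ independent of $\wt X$, enumerate the blocks, and replace $\wt X$ by $\wt G$ one block at a time. As $w$ has finite support, \eqref{eq:linear} shows that $\Phi$ converges in $L^2$ to $\Phi(w,\wt G)$ along this sequence. Regard each block vector as one independent variable attached to a site of the block. Then every hybrid field is dominated in $L^P$ by $C\one_{[-M,M]^d}$, and this remains true if one block is set to zero.

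Consider the replacement of a block $B$. Write $\xi_j=Z_j+Y_j$ with $Y_j=\sum_{i\in B}a_{j-i}X'_i$, where $X'$ is either $\wt X$ or $\wt G$. By \eqref{eq:binom},
\[
\Phi=\Phi_0+L_B+Q_B,\qquad L_B=\sum_{i\in B}X_i'U_i,\qquad U_i=\sum_{k=1}^{m-1}\frac{c_k}{(k-1)!}\sum_jw^i_j\,\wick{Z_j^{k-1}} .
\]
Here $\Phi_0$ and $U_i$ depend only on the other blocks, and $Q_B$ collects the terms containing $\wick{Y_j^v}$ with $v\ge2$. For these terms $\|\wick{Y_j^v}\|_2\le C\sum_{i\in B}a_{j-i}^2$. Hence, by \eqref{eq:young},
\[
\sum_B\|Q_B\|_2^2\le C\sum_i\Big(\sum_j|w_j|a_{j-i}^2\Big)^2\le C\|w\|_2^2 .
\]
Let $p=2+2/m$, so that $2<p\le3$ and $(m-1)p\le P$. Lemma~\ref{lem:wick}, \eqref{eq:shift} and \eqref{eq:tau} give
\[
\sum_B\|L_B\|_p^2\le C\tau^2 .
\]
The triangle and Cauchy--Schwarz inequalities give
\[
\sup_B\|L_B\|_p\le C\sup_i\|w^i\|_1\le C\|w\|_2 .
\]

Given the other blocks, $L_B+Q_B$ is centered, and the second moment of $L_B$ is the same for both choices of $X'$. Use the inequality
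\[
|e^{\ii(x+y)}-1-\ii(x+y)+x^2/2|\le C(|x|^p+|xy|+y^2)
\]
with $x=L_B/\tau$ and $y=Q_B/\tau$. Summing over $B$, the total error is at most $C(z^{p-2}+z+z^2)$, where $z=\|w\|_2/\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By \eqref{eq:reduction} and Lemmas~\ref{lem:blocks} and~\ref{lem:lind},
\[
\limsup_n\big|\E e^{\ii S(w_n,K)/\tau_n}-\E e^{\ii\Phi(w_n,G)/\tau_n}\big|\le C\eta_M .
\]
Let $M\to\infty$. Condition \eqref{eq:tau} is unchanged when $\tau_n$ is multiplied by a constant. So the difference of the two characteristic functions tends to zero at every point. Both sequences are bounded in $L^2$, hence tight, and the result follows.
\end{proof}

\section{An invariance principle}\label{sec:ip}

We now take product coefficients, as in \cite{Wang}, with long memory in each direction:
\begin{equation}\label{eq:product}
a_i=\prod_{q=1}^da_{i_q}(q),\qquad a_u(q)=0\ \ (u<0),\qquad a_u(q)\sim u^{-\beta_q}\ \ (u\to\infty),
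\end{equation}
where $\beta_q\in(1/2,1)$. Then $r=\prod_qr_q$ and $\rho=\prod_q\rho_q$, with
\begin{equation}\label{eq:rq}
r_q(h)\sim\rho_q(h)\sim\kappa_q|h|^{1-2\beta_q},\qquad \kappa_q=\int_0^\infty x^{-\beta_q}(1+x)^{-\beta_q}dx .
\end{equation}
For a function of rank $k$, put
\[
\lambda_q=k(2\beta_q-1),\qquad H_q=\max(1-\lambda_q/2,\,1/2).
\]
Let $b_q(l)=l^{H_q}$ if $\lambda_q\ne1$ and $b_q(l)=(l\log(el))^{1/2}$ if $\lambda_q=1$. Set $b_n=\prod_qb_q(n_q)$.

\begin{Thm}\label{thm:ip}
Assume \eqref{eq:product}. Let $K\in\cK_{m,\nu}$ have rank $k<m$, and let $\Delta_P<\infty$ for some $P>2\nu$. Then $S_n/b_n$ converges weakly in $D[0,1]^d$, whatever the relative growth of the $n_q$. The limit is
\begin{itemize}
\item[(i)] the Hermite sheet $(c_k\sigma^k/k!)\,\mathbb H^{k,\beta}$, if all $\lambda_q<1$;
\item[(ii)] the fractional Brownian sheet $\varsigma\,\B^H$, if $\min_q\lambda_q\le1\le\max_q\lambda_q$, where $\varsigma$ is given by \eqref{eq:varsigma} and is positive when $\sigma>0$;
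\item[(iii)] the Brownian sheet $\sigma_K\B$, if all $\lambda_q>1$.
\end{itemize}
\end{Thm}

In case (iii) we have $a\in\ell^{2k/(k+1)}$, so this case is Theorem~\ref{thm:clt}. The next two propositions prove the other cases.

\begin{Prop}[Tightness]
Under the assumptions of Theorem~\ref{thm:ip}, $S_n/b_n$ is tight.
\end{Prop}

\begin{proof}
For a rectangle $B=\prod_qB_q$, \eqref{eq:rq} gives $\bV_k(\one_B)\le C\prod_qb_q(|B_q|)^2$. Since $b_q(l)^2/l$ is non-decreasing, \eqref{eq:rank} implies \eqref{eq:bw} with $p=P/\nu$ and $\kappa=1/2$.
\end{proof}

\begin{Prop}[Finite-dimensional distributions]\label{prop:fdd}
In cases (i) and (ii), the finite-dimensional distributions converge to those of the stated limit.
\end{Prop}

\begin{proof}
Some $\lambda_q$ is at most $1$, so \eqref{eq:rq} gives $\bV_{k+1}(\one_{\Lambda_n})=o(b_n^2)$. Apply Theorem~\ref{thm:univ} to linear combinations of the $\one_{\Lambda_{nt}}$, with $\tau_n=b_n$. The terms of $\Phi$ of order above $k$ are $o(b_n)$ in $L^2$. It remains to study $(c_k/k!)\,W_k(\one_{\Lambda_{nt}},G)/b_n$.

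Realize $G$ by applying to Gaussian white noise the Fourier multiplier $T$ with symbol $\widehat\gamma^{1/2}$. This symbol is continuous and equals $\sigma$ at the origin. Then $W_k(\one_{\Lambda_{nt}},G)$ is the multiple integral of $T^{\otimes k}\psi_{n,t}$, where $\psi_{n,t}=\psi_k(\one_{\Lambda_{nt}})$. This kernel is a tensor product of $d$ kernels $\psi^{q}_{n,t}$, one for each coordinate, with $\|\psi^q_{n,t}\|_2\le Cb_q(n_q)$.

For integers $h_1,\dots,h_k$ put
\[
C_q(h_1,\dots,h_k)=\frac1{b_q(n_q)^2}\sum_{1\le j\le n_qs_q}\ \sum_{1\le j'\le n_qt_q}\ \prod_{v=1}^kr_q(j-j'-h_v).
\]
The double sum is the inner product of $\psi^q_{n,s}$ with a translate of $\psi^q_{n,t}$. So $C_q$ is bounded, uniformly in $n$ and in the $h_v$. By \eqref{eq:rq},
\begin{equation}\label{eq:Cq}
C_q\to\tfrac12\big(s_q^{2H_q}+t_q^{2H_q}-|s_q-t_q|^{2H_q}\big)\times
\begin{cases}\varkappa_q,&\lambda_q\le1,\\ \sum_h\prod_vr_q(h-h_v),&\lambda_q>1.\end{cases}
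\end{equation}
Here $\varkappa_q=2\kappa_q^k/((1-\lambda_q)(2-\lambda_q))$ if $\lambda_q<1$, and $\varkappa_q=2\kappa_q^k$ if $\lambda_q=1$.\medskip

\emph{Case (i).} The Fourier coefficients of the measure $b_n^{-2}|\widehat\psi_{n,t}|^2d\theta$ on $\mathbb T^{dk}$ are products of the $C_q$ with $s=t$. By \eqref{eq:Cq} they all have the same limit. So these measures converge weakly to a mass at the origin, and therefore
\begin{equation}\label{eq:white}
\|T^{\otimes k}\psi_{n,t}-\sigma^k\psi_{n,t}\|_2=o(b_n).
\end{equation}
Realize the discrete white noise by normalized increments of $\mathbb W$ over cells with sides $1/n_q$. Then $\psi_{n,t}/b_n$ becomes the product over $q$ of the step kernels
\[
n_q^{k/2-H_q}\,\psi^q_{n,t}(\lceil n_qx_1\rceil,\dots,\lceil n_qx_k\rceil).
\]
At points with distinct coordinates, these are Riemann sums converging to $\int_0^{t_q}\prod_v(s-x_v)_+^{-\beta_q}ds$. By \eqref{eq:Cq}, their $L^2(\R^k)$ norms converge to the norm of this limit. So they converge in $L^2$, as in \cite{Surgailis}. The multiple integrals then converge in $L^2$ to \eqref{eq:hermite}.\medskip

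\emph{Case (ii).} The covariance of $a*G$ is $\gamma*r$. Expand its $k$-th power, and apply \eqref{eq:Cq} and dominated convergence. The covariance of $(c_k/k!)\,W_k(\one_{\Lambda_{nt}},G)/b_n$ converges to that of $\varsigma\,\B^H$, where
\begin{equation}\label{eq:varsigma}
\varsigma^2=\frac{c_k^2}{k!}\prod_{q\notin J}\varkappa_q\sum_{h\in\Z^J}R_J(h)^k,\qquad R_J(h)=\sum_{i\in\Z^d}\gamma(i)\prod_{q\in J}r_q(h_q-i_q),
\end{equation}
and $J=\{q:\lambda_q>1\}$. If $J$ is empty, the sum over $h$ equals $\sigma^{2k}$. Otherwise it is the value at the origin of the $k$-fold convolution of the spectral density of $R_J$, and this convolution is continuous. If $\sigma>0$, that density is even and positive almost everywhere near the origin, since a non-zero causal filter has an almost everywhere non-zero transfer function. Hence $\varsigma>0$.

Now we prove asymptotic normality. Note that $k\ge2$ in this case. The fourth moment theorem \cite{NP} states that multiple integrals of fixed order with convergent variances are asymptotically normal if all proper self-contractions of their kernels tend to zero. For $1\le v<k$, regard a symmetric kernel as an operator between $v$-fold and $(k-v)$-fold tensors. The norm of its $v$-th contraction is at most its operator norm times its $\ell^2$ norm. Operator norms are subadditive and multiply under tensor products, and $T$ is bounded. So it suffices to show that $\|\psi^q_{n,t}\|_{\rm op}=o(b_q(n_q))$ for one $q$.

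Choose $q$ with $\lambda_q\ge1$. The operator $\psi^q_{n,t}$ is the product of two operators whose Gram matrices are $(r_q(j-j')^v)$ and $(r_q(j-j')^{k-v})$, with $j,j'\le n_qt_q$. Thus
\[
\|\psi^q_{n,t}\|_{\rm op}^2\le\sum_{|h|<n_q}|r_q(h)|^v\sum_{|h|<n_q}|r_q(h)|^{k-v}.
\]
By \eqref{eq:rq}, this is $O(n_q)$ if $\lambda_q=1$ and $o(n_q)$ if $\lambda_q>1$. In both cases it is $o(b_q(n_q)^2)$.
\end{proof}

\section{Functions without smoothness}\label{sec:rough}

In this section we assume \eqref{eq:product}, together with
\begin{gather}
a_u(q)=u^{-\beta_q}\big(1+\mu_q/u+O(u^{-2})\big)\quad\text{for some }\mu_q\in\R,\label{eq:farima}\\
\sigma>0,\qquad \E|X_0|^N<\infty\ \text{ and }\ \delta_2(i)=O(|i|^{-N})\ \text{ for every }N.\label{eq:rapid}
\end{gather}
Condition \eqref{eq:farima} holds for fractional integration of order $1-\beta_q$ in each coordinate, once a constant factor is absorbed into $X$. Condition \eqref{eq:rapid} allows $X$ to take finitely many values. By interpolation, it makes every $\delta_p$ decay faster than any power.

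Lemma~\ref{lem:smooth} below shows that $\xi_0$ has a density $f$ in the Schwartz class. Fix $\nu_0\ge0$, and consider Borel functions $K$ with
\begin{equation}\label{eq:class}
\E K(\xi_0)^2<\infty,\qquad \|K\|_*=\int|K(x)|(1+|x|)^{-\nu_0}dx<\infty .
\end{equation}
Put $c_k=(-1)^k\int Kf^{(k)}$, which agrees with the earlier definition for smooth $K$. Define the rank and $\Pi K$ as before.

\begin{Thm}\label{thm:rough}
Let $m\ge2$ satisfy $m(2\beta_q-1)>1$ for all $q$. For every $K$ satisfying \eqref{eq:class}, the field $\Pi K(\xi)$ has short memory, and
\begin{equation}\label{eq:rough}
[\Pi K(\xi)]\le C\big(\|K(\xi_0)\|_2+\|K\|_*\big).
\end{equation}
Consequently, the limits in Theorem~\ref{thm:ip} hold for every such $K$ in the sense of finite-dimensional distributions, with infinite rank included in case (iii). In case (i) they hold in $D[0,1]^d$.
\end{Thm}

\begin{Coro}\label{cor:emp}
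Let $F$ be the distribution function of $\xi_0$, and let $m$ be as in Theorem~\ref{thm:rough}. For every finite $\Lambda\subset\Z^d$ with $|\Lambda|\ge2$,
\[
\Big\|\sup_{x\in\R}\Big|\sum_{j\in\Lambda}\Big(\one_{\{\xi_j\le x\}}-\sum_{k=0}^{m-1}\frac{(-1)^k}{k!}F^{(k)}(x)A_k(\xi_j)\Big)\Big|\Big\|_2\le C|\Lambda|^{1/2}\log|\Lambda| .
\]
\end{Coro}

The smoothing comes from the small coefficients of the filter. The first lemma finds a large region in which the coefficients of $t\xi_0+s\xi_j$ are nearly constant and of order one.

\begin{Lem}\label{lem:patch}
There is $\eta>0$ such that for every $y_1>0$ there is $y_0>0$ with the following property. Let $j\ne0$, let $T=|t|\ge|s|$ be large, and put $b(x)=ta_x+sa_{x+j}$. Then there are a cube of side at least $T^\eta$ and a number $y$ with $y_0\le|y|\le y_1$, such that $|b(x)-y|\le CT^{-\eta}$ at all lattice points of the cube. The constants and the threshold for $T$ do not depend on $j$.
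\end{Lem}

\begin{proof}
Put $\beta=\sum_q\beta_q$, $x_q'=x_q-\mu_q/\beta_q$ and $h(x)=\prod_q(x_q')^{-\beta_q}$. By \eqref{eq:farima}, $a_x=h(x)(1+O(R^{-2}))$ whenever all $x_q\ge R$ and $R$ is large.

For each $q$, choose one of the intervals $[R,2R]$ and $[4R,5R]$ on which $|x_q+j_q|\ge R$. Let $Q_R$ be their product. There are two cases on $Q_R$. Either $a_{x+j}=0$ throughout, and we set $b^*=th$. Or all $x_q+j_q\ge R$, and we set $b^*(x)=th(x)+sh(x+j)$. Define
\[
z=\min(1,|j|/R),\qquad \Theta(R)=R^{-\beta}(|t+s|+Tz).
\]
Since $\Theta(R)\ge TR^{-\beta-1}$, we have $|b-b^*|\le C\Theta(R)/R$ on $Q_R$. We claim that
\begin{equation}\label{eq:theta}
c\,\Theta(R)\le\sup_{Q_R}|b^*|\le C\Theta(R),\qquad \sup_{Q_R}|\nabla b^*|\le C\Theta(R)/R .
\end{equation}
The upper bounds are immediate if $|j|\ge R/2$. Otherwise write $b^*=(t+s)h+s(h(\cdot+j)-h)$ and use the mean value theorem.

The lower bound is clear in the first case. In the second case $b^*=h\cdot(t+s\varrho)$, where $\varrho=h(\cdot+j)/h$. On $Q_R$ we have $h\asymp R^{-\beta}$ and $|\varrho-1|\le Cz$. Let $\varepsilon=\sup_{Q_R}|t+s\varrho|$. If $\varepsilon\ge T/2$, we are done. If not, $|s\varrho|\ge T/2$ on $Q_R$. Choose $q$ with $|j_q|=|j|$. Then
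\[
\partial_q\log\varrho=\frac{\beta_qj_q}{x_q'(x_q'+j_q)}
\]
has constant sign and modulus at least $cz/R$. So $s\varrho$ varies by at least $cTz$ along an edge of $Q_R$, which gives $\varepsilon\ge cTz$. It follows that $|t+s|\le\varepsilon+CTz\le C\varepsilon$. This proves \eqref{eq:theta}.

The function $\Theta$ is continuous and tends to $0$ at infinity. For large $T$, we can therefore choose $R$ so that $\Theta(R)$ equals a prescribed small constant. Then $R\ge T^{1/(\beta+1)}$. Let $y$ be the value of $b^*$ at a point where $|b^*|$ is maximal, and take a subcube of side $\sqrt R$ containing this point. The lemma follows with $\eta=1/(2\beta+2)$.
\end{proof}

\begin{Lem}\label{lem:smooth}
For $j\ne0$, the pair $(\xi_0,\xi_j)$ has a density, and these densities form a bounded set in the Schwartz space of $\R^2$.
\end{Lem}

\begin{proof}
We show that for every $N$, uniformly in $j\ne0$,
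\begin{equation}\label{eq:cf}
|\E e^{\ii t\xi_0+\ii s\xi_j}|\le C_N(1+|t|+|s|)^{-N}.
\end{equation}
All derivatives of these characteristic functions are uniformly bounded, because all moments are finite. Interpolation on unit squares then extends \eqref{eq:cf} to the derivatives, which proves the lemma.

By stationarity we may assume $T=|t|\ge|s|$, with $T$ large. We have $t\xi_0+s\xi_j=\sum_ib(-i)X_i$, with $b$ as in Lemma~\ref{lem:patch}.

Put $\mathcal D_l=\sum_iD_lX_i$. This variable is symmetric. It is not zero, because $\sigma=\|\sum_i\cP_0X_i\|_2\le\|\mathcal D_0\|_2$. Choose $y_1$ so that $\E\cos(y\mathcal D_0)<1$ for $0<|y|\le y_1$. Take the cube and the number $y$ from Lemma~\ref{lem:patch}.

Let $M=\lfloor T^{\eta/2}\rfloor$ and $X_i^M=\E(X_i\mid\epsilon_l,\,|l-i|\le M)$. By Lemma~\ref{lem:es} and \eqref{eq:rapid}, $\|X_0-X_0^M\|_2=O(M^{-N})$ for every $N$. Since
\[
\|D_0(X_i-X_i^M)\|_2\le2\min\big(\delta_2(i),\|X_0-X_0^M\|_2\big),
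\]
the field $X-X^M$ also has physical dependence measure $O(M^{-N})$ for every $N$. By \eqref{eq:linear}, replacing $X$ by $X^M$ changes the characteristic function by $O(T^{-N})$ for every $N$.

Select at least $cT^{\eta/2}$ sites $l$, at mutual distance greater than $4M$, such that $-i$ lies in the cube whenever $|i-l|\le M$. Put
\[
Y_l=\sum_{|i-l|\le M}b(-i)X_i^M .
\]
The $Y_l$ depend on disjoint sets of the variables $\epsilon_i$. The rest of the sum $\sum_ib(-i)X_i^M$ depends on none of the selected $\epsilon_l$. Writing $\E_l$ for integration over $\epsilon_l$, we get
\[
\big|\E e^{\ii\sum_ib(-i)X_i^M}\big|\le\prod_l\E\big|\E_le^{\ii Y_l}\big|\le\prod_l(\E\cos D_lY_l)^{1/2}.
\]
Now $\|D_lY_l-y\mathcal D_l\|_2\to0$ as $T\to\infty$, uniformly in $l$ and $j$, and $y_0\le|y|\le y_1$. So each factor is at most $1-c$, and \eqref{eq:cf} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
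Continuous functions with compact support are dense for the norm on the right side of \eqref{eq:rough}. So we may assume that $K$ is such a function, with $\|K\|_*=1$.

Let $\chi$ be an even Schwartz function whose Fourier transform equals $1$ near the origin. Put $\chi_0=\chi$ and
\[
\chi_\ell(x)=2^\ell\chi(2^\ell x)-2^{\ell-1}\chi(2^{\ell-1}x),\qquad \ell\ge1 .
\]
Set $K_\ell=K*\chi_\ell$ and $Y^\ell=\Pi K_\ell(\xi)$. Then $\sum_\ell K_\ell=K$ uniformly, and so $\sum_\ell Y_0^\ell=\Pi K(\xi_0)$ in $L^2$. Also
\[
|K_\ell^{(v)}(x)|\le C2^{(v+1)\ell}(1+|x|)^{\nu_0},\qquad 0\le v\le m .
\]
Thus $\Pi K_\ell$ has norm at most $C2^{(m+1)\ell}$ in $\cK_{m,m+\nu_0}$. The assumption on $m$ gives $a\in\ell^{2m/(m+1)}$, with a polynomially decaying tail. By Theorem~\ref{thm:clt} with $k=m$, each $Y^\ell$ has short memory, and $\omega(R)=O(R^{-c})$ in \eqref{eq:tail}.

Fix $\ell,\ell'$ and put $T=2^{\max(\ell,\ell')}$. Let $g$ be the continuous function with Fourier coefficients $\widehat g(j)=\E Y_j^\ell Y_0^{\ell'}$. We use two facts about $g$.

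First, by \eqref{eq:tail}, $g$ is within $CT^{2m+2}R^{-c}$ of a trigonometric polynomial of degree $2R$ in each variable.

Second, for every $N$,
\[
\sup_{j\ne0}|\widehat g(j)|\le C_NT^{-N}.
\]
Indeed, convolution with $\chi_\ell$ in one variable maps a bounded set of Schwartz functions to functions that are $O(2^{-N\ell})$ in every Schwartz seminorm. Apply this to $f$, to get $c_v(K_\ell)=O(2^{-N\ell})$. Then apply it to the densities of Lemma~\ref{lem:smooth}, in the variable that carries the larger of the indices $\ell,\ell'$.

Let $Vg$ be the de la Vall\'ee Poussin mean that reproduces polynomials of degree $2R$. It has degree $O(R)$, multipliers in $[0,1]$, and operator norm at most $3^d$. The two facts give
\[
\|g-\widehat g(0)\|_\infty\le\|g-Vg\|_\infty+\|Vg-\widehat g(0)\|_\infty\le CT^{2m+2}R^{-c}+C_NR^dT^{-N}.
\]
With $R=\lceil T^{(2m+3)/c}\rceil$ and $N$ large, this is at most $C/T$. Summing over $\ell,\ell'$ in a finite interval $I$ yields
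\[
\Big[\sum_{\ell\in I}Y^\ell\Big]^2\le\Big\|\sum_{\ell\in I}Y_0^\ell\Big\|_2^2+C\sum_{\ell,\ell'\in I}2^{-\max(\ell,\ell')}.
\]
So the series $\sum_\ell Y^\ell$ is Cauchy for $[\,\cdot\,]$. Its sum has short memory and satisfies \eqref{eq:rough}.

We turn to the limit theorems. In case (iii), take $m=k$, or any admissible $m$ if the rank is infinite. Then $\Pi K=K-c_0$, and Lemma~\ref{lem:sm} applies.

In the other cases, take an admissible $m>k$. The function $K-\Pi K$ is a polynomial with the same coefficients $c_v$ for $v<m$, and Theorem~\ref{thm:ip} applies to it. By \eqref{eq:spec}, the contribution of $\Pi K$ is $O(|\Lambda_n|^{1/2})=o(b_n)$ in $L^2$. In case (i), \eqref{eq:rank} and \eqref{eq:spec} also give \eqref{eq:bw} with $p=2$ and $\kappa=\min_qH_q>1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:emp}]
Let $\pi$ be the finite measure with density $f(x)+(1+|x|)^{-2}$. For an interval $I$ put $\mathcal E(I)=\sum_{j\in\Lambda}\Pi\one_I(\xi_j)$. The sum in the statement is $\mathcal E((-\infty,x])$. By \eqref{eq:rough} with $\nu_0=2$,
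\[
\|\mathcal E(I)\|_2^2\le C|\Lambda|\,\pi(I).
\]
At level $\ell$, divide $\R$ into $2^\ell$ intervals of equal $\pi$-measure. The maximum of $|\mathcal E(I)|$ over these intervals has $L^2$ norm at most $C|\Lambda|^{1/2}$.

Let $L=\lceil\log_2|\Lambda|\rceil$. Every half-line is a disjoint union of at most one interval from each level $\ell\le L$, and of a subinterval $I'$ of an interval $I$ of level $L$. Since $0\le\one_{I'}\le\one_I$, and the coefficients $c_k$ of both indicators are $O(2^{-L})$,
\[
|\mathcal E(I')|\le|\mathcal E(I)|+C2^{-L}\sum_{j\in\Lambda}(1+|\xi_j|)^m .
\]
The last term is bounded in $L^2$. Summing over the levels proves the claim.
\end{proof}

\section{Discussions}\label{sec:disc}

Surgailis \cite{Surgailis} worked with independent innovations and isotropic coefficients. His limits persist for dependent innovations. Suppose that $a_i\sim|i|_2^{-\beta}$ with $\beta>d/2$, where $|\cdot|_2$ is the Euclidean norm, and that $k(2\beta-d)<d$. Let $K\in\cK_{m,\nu}$ have rank $k<m$, let $\Delta_{2\nu}<\infty$, and sum over cubes. Then $r(h)\sim c|h|_2^{d-2\beta}$, so Theorem~\ref{thm:univ} applies. The proof of \eqref{eq:white} also applies, and replaces $G$ by $\sigma$ times white noise. The finite-dimensional limits are therefore the Gaussian-case limits of \cite{DM,Surgailis}, multiplied by a constant.

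Theorem~\ref{thm:rough} and Corollary~\ref{cor:emp} are the counterparts, for dependent innovations, of the expansions of Ho and Hsing \cite{HH96,HH97} and of the reduction principle in \cite{DLS}. The three cases of Theorem~\ref{thm:ip} were found for increments of fractional Brownian sheets by Pakkanen and R\'eveillac \cite{PR}. For $K(x)=x$, Theorem~\ref{thm:ip} is a case of the invariance principle of Wang \cite{Wang}, which allows more general product coefficients, including those with $H_q<1/2$.

For linear sums, Wang compares $\Delta_2<\infty$ with a weaker hypothesis derived from Lavancier \cite{Lavancier}: a bounded spectral density, and convergence of the partial sums of $X$ to the Brownian sheet. That hypothesis does not give Theorem~\ref{thm:moment}, even for bounded innovations. Let
\[
X_i=\epsilon_i\big(1+\tfrac12\tanh Y_i\big)^{1/2},
\]
where the $\epsilon_i$ are independent signs and $Y$ is an independent centered Gaussian field with covariance $1/\log(e+|h|_2)$. Then $X$ is uncorrelated, and its partial sums converge to the Brownian sheet by the conditional Lindeberg theorem. Take $K(x)=x^2$, coefficients \eqref{eq:product}, and a cube of side $n$. The conditional mean of the sum given $Y$ has variance at least $cn^{2d}/\log n$, while the right side of \eqref{eq:moment} is $O(n^{2d-c})$.

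Three points remain open. For non-smooth $K$ we have not proved tightness in cases (ii) and (iii) of Theorem~\ref{thm:ip}. We do not know how far \eqref{eq:rapid} can be weakened. Finally, for general filters, our theorems do not identify the limit when the Hermite sums are of order $\|w\|_2$ but the summability condition of Theorem~\ref{thm:clt} fails.

\end{document}
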